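\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Stable}{Stable}
\DeclareMathOperator{\Comod}{Comod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\colim}{colim}
\newcommand{\iHom}{\underline{\operatorname{Hom}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
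\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\bK}{\mathbf{K}}

\begin{document}

\title{Local duality for comodules without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barthel, Heard, and Valenzuela proved local duality in the stable category of comodules over a flat Hopf algebroid for ideals generated by an invariant regular sequence. We determine exactly for which finitely generated invariant ideals local cohomology extends to a local duality context on this category. Over an Adams Hopf algebroid it does so for all of them, with no regularity or Noetherian hypothesis, and the adic formulas for local cohomology and local homology hold if and only if the ideal is weakly proregular. Without the Adams condition the theorem fails, already for a principal ideal in a finitely generated $\Q$-algebra.

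We then show that the local objects embed fully faithfully into the stable category of the open complement, but that this embedding need not be an equivalence. In fact, the Thomason--Trobaugh localization theorem and Zariski descent for $K$-theory fail for an action of $\Z/p$ on an affine surface in characteristic $p$. We characterize the Noetherian Artin stacks with the resolution property over which they hold universally.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Motivation and main goals}

For every finitely generated ideal $I$ in a commutative ring $A$, local cohomology $\Gamma_I$ is left adjoint to local homology $\Lambda^I$ on the derived category of $A$. Barthel, Heard, and Valenzuela \cite{BHV18} derive this duality from a general theorem whose input is a set of compact objects, and their principal application is to comodules over a flat Hopf algebroid $(A,\Psi)$. The derived category of comodules may have no nonzero compact objects at all \cite{HNR19}. They therefore use Hovey's stable category $\Stable_\Psi$, in which the dualizable comodules are compact generators by construction.

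Their theory is built on the comodule $A/I$. To make it compact, they assume that $I$ is generated by an invariant regular sequence, and to obtain explicit formulas they also assume that $A$ is Noetherian. This covers the ideals of chromatic homotopy theory, but it leaves out most closed substacks of a singular stack. We address three questions.
\begin{enumerate}
\item For which invariant ideals $I$ does local duality hold in $\Stable_\Psi$?
\item When are $\Gamma_I$ and $\Lambda^I$ computed by the quotients $A/I^k$?
\item Is the category of $I$-local objects the stable category of the complement of $V(I)$, as it is in the chromatic case?
\end{enumerate}

\subsection*{Outline of the paper}

Section~\ref{sec:stable} recalls the stable category of comodules. Call a finitely generated invariant ideal $I$ \emph{admissible} if the quotient map $A\to A/I$ factors through a compact object of $\Stable_\Psi$ supported on $V(I)$. This includes every case treated in \cite{BHV18}, where $A/I$ is itself compact. In Section~\ref{sec:duality} we show that it is exactly the right condition.

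\begin{thm}[Local duality for comodules]\label{thm:A}
Let $(A,\Psi)$ be a flat Hopf algebroid and $I\subseteq A$ a finitely generated invariant ideal. Derived local cohomology of bounded above complexes extends to a local duality context on $\Stable_\Psi$ if and only if $I$ is admissible. The resulting functors $\Gamma_I$ and $\Lambda^I$ are then unique, depend only on $\sqrt I$, and satisfy
\[
\iHom(\Gamma_IM,N)\simeq\iHom(M,\Lambda^IN)
\]
for all $M,N\in\Stable_\Psi$. Moreover, $\Gamma_I$ commutes with arbitrary base change; in particular, the underlying $A$-module of $\Gamma_IM$ is the local cohomology of the underlying $A$-module of $M$.

If $(A,\Psi)$ is an Adams Hopf algebroid, then every finitely generated invariant ideal is admissible.
\end{thm}

Geometrically, local duality holds along every finitely presented closed substack of every Adams stack. The second question has the same answer as it does for rings.

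\begin{thm}\label{thm:B}
Let $(A,\Psi)$ be an Adams Hopf algebroid and $I$ a finitely generated invariant ideal. The following are equivalent:
\begin{enumerate}
\item $I$ is weakly proregular.
\item The canonical map $\colim_k\iHom(A/I^k,M)\to\Gamma_IM$ is an equivalence for all $M\in\Stable_\Psi$.
\item The canonical map $\Lambda^IM\to\lim_k A/I^k\otimes M$ is an equivalence for all $M\in\Stable_\Psi$.
\end{enumerate}
\end{thm}

In particular, both formulas hold for all invariant ideals when $A$ is Noetherian. One would like to remove the Adams condition from the last sentence of Theorem~\ref{thm:A}. This is impossible, even if one only asks for the compatibility with underlying modules.

\begin{thm}\label{thm:C}
There is a flat Hopf algebroid $(A,\Psi)$ of finite type over $\Q$, with a principal invariant ideal $I$, such that no object of $\Stable_\Psi$ has underlying $A$-module $\Gamma_IA$. There is also a non-Noetherian example in which this persists after enlarging the compact objects to include all perfect complexes.
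\end{thm}

Section~\ref{sec:open} treats the third question. Let $\fU$ be the complement of $V(I)$ in the stack $\fX$ presented by $(A,\Psi)$. For admissible $I$, we prove that restriction
\[
\Stable_\fX^{I-\mathrm{loc}}\longrightarrow\Stable_\fU
\]
is always fully faithful. For Adams stacks it is an equivalence if, locally along $V(I)$, the stack is regular or has finite cohomological dimension. This contains the transchromatic comparison theorem of \cite{BHV18}. In general, however, it is not an equivalence, even when $I$ is generated by one invariant nonzerodivisor. The obstruction is detected by $K_0$ and leads to the following characterization, in which $\bK$ is the nonconnective $K$-theory of perfect complexes.

\begin{thm}\label{thm:D}
Let $\fX$ be a Noetherian Artin stack with affine diagonal and the resolution property. Let $\fY$ range over the Noetherian stacks which are affine over $\fX$. The following are equivalent:
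\begin{enumerate}
\item The stabilizers of $\fX$ at geometric points of positive characteristic are linearly reductive.
\item For every $\fY$ and every closed substack $\fZ=V(I)$ with complement $\fU$, restriction $\Stable_\fY^{I-\mathrm{loc}}\to\Stable_\fU$ is an equivalence.
\item For every $\fY$ and $\fZ$, the sequence $\bK(\fY\text{ on }\fZ)\to\bK(\fY)\to\bK(\fU)$ is a fiber sequence.
\item For every $\fY$, the functor $\bK$ satisfies Mayer--Vietoris for every cover of $\fY$ by two open substacks.
\end{enumerate}
\end{thm}

\subsection*{Comparison with the literature}

The abstract duality theorem is due to Hovey, Palmieri, and Strickland \cite{HPS97}, in the form given in \cite{BHV18}; an extension to dualizable objects appears in \cite{NPR24}. We use it as it stands. Local duality for comodules was pursued further in \cite{BHV20}, and for $BP_*BP$ in \cite{BH18}. For rings, Theorem~\ref{thm:B} is due to Schenzel \cite{Sch03} for torsion and to Positselski \cite{Pos23} for completion, and our proof reduces to their arguments.

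The Koszul complex of a vector bundle mapping onto an ideal is a standard source of perfect complexes with given support \cite{HR17,Kha22}. For an Artin stack of finite cohomological dimension with the resolution property, $\Stable_\fX$ is the usual derived category, and Theorem~\ref{thm:A} follows from the compact generation results of Hall and Rydh \cite{HR17}. The issue in general is that compact objects with the same support can generate different thick ideals, as the computation of Balmer spectra for finite flat groupoids shows \cite{Lau26}. We handle this with a tensor nilpotence argument in the tradition of \cite{Tho97}, applied to an Adams tower as in \cite{MNN17}.

In Theorem~\ref{thm:D}, the implications from (1) to the other conditions are essentially known \cite{HR15,HR17,KR18}, extending the theorem of Thomason and Trobaugh \cite{TT90}. We are not aware of an earlier converse, or of an earlier example in which the $K$-theory of a quotient stack fails Zariski descent. Our example rests on a classical fact about weakly ramified extensions, namely that the maximal ideal is free over the group ring \cite{Koc04}.

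The examples for Theorem~\ref{thm:C} use the observation that a nontorsion $\Gm$-gerbe has no twisted vector bundles \cite{EHKV01}. The Heisenberg group over the dual numbers appearing there is known in connection with B.~Conrad's question on the linearity of smooth affine group schemes, and we make no claim to it.

\subsection*{Conventions and terminology}

We work with stable $\infty$-categories and grade complexes homologically, so that $M$ is bounded above if $H_nM=0$ for $n\gg0$. Functors are derived unless they are explicitly applied to modules. We write $\Hom$ for mapping spectra, $\iHom$ for internal mapping objects, $D$ for the dual, and $\cD(R)$ for the derived category of a ring $R$.

Hopf algebroids are flat and strictly commutative. Evenly graded ones, such as $(BP_*,BP_*BP)$, are included by regarding the grading as an action of $\Gm$. We pass freely between a Hopf algebroid and its fpqc stack.

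\section{The stable category of comodules}\label{sec:stable}

In this section we collect the properties of $\Stable_\Psi$ that we need. Although the unit is not compact in the derived category, it behaves like a compact object on uniformly bounded above diagrams, and this will suffice.

\subsection{Comodules and ind-categories}

Let $(A,\Psi)$ be a flat Hopf algebroid with stack $\fX$, and let $\cD_\Psi=\Tot\cD(\Psi^{\otimes\bullet})$ be the category of quasi-coherent complexes on $\fX$. It is symmetric monoidal and has a $t$-structure with heart $\Comod_\Psi$. The forgetful functor $\epsilon_*\colon\cD_\Psi\to\cD(A)$ is symmetric monoidal, $t$-exact, and conservative, and has right adjoint $\epsilon^*=\Psi\otimes_A-$. Mapping spectra are given by the cobar construction:
\begin{equation}\label{eq:cobar}
\Hom(M,N)\simeq\Tot\Hom_A(\epsilon_*M,\Psi^{\otimes\bullet}\otimes_A\epsilon_*N).
\end{equation}
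On bounded above objects, $\cD_\Psi$ agrees with the derived category of $\Comod_\Psi$ used in \cite{BHV18}, since both are computed by the injective comodules $\epsilon^*N$ with $N$ an injective module.

An object $E\in\cD_\Psi$ is perfect if $\epsilon_*E$ is, and its support is the support of $\epsilon_*E$ in $\Spec A$. Let $\cP_\Psi$ be the thick subcategory generated by the dualizable comodules, and put
\[
\Stable_\Psi=\Stable_\fX=\Ind(\cP_\Psi).
\]
The inclusion of $\cP_\Psi$ extends to a symmetric monoidal functor $\omega\colon\Stable_\Psi\to\cD_\Psi$ with right adjoint $\iota$. Complexes of comodules, such as $A/I^k$, are viewed in $\Stable_\Psi$ through $\iota$. We also write $\epsilon_*$ for $\epsilon_*\omega$, and denote its right adjoint by $\rho=\iota\epsilon^*$.

\begin{lem}\label{lem:iota}
Let $(A,\Psi)$ be a flat Hopf algebroid.
\begin{enumerate}
\item For $E\in\cP_\Psi$ and $M\in\cD_\Psi$, we have $\iota E\simeq E$ and $E\otimes\iota M\simeq\iota(E\otimes M)$.
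\item The functor $\iota$ preserves colimits of uniformly bounded above filtered diagrams.
\item The functor $\rho$ is conservative and preserves limits and colimits. For $M\in\Stable_\Psi$ and $N\in\cD(A)$,
\[
M\otimes\rho N\simeq\rho(\epsilon_*M\otimes N)\quad\text{and}\quad\iHom(M,\rho N)\simeq\rho\Hom_A(\epsilon_*M,N).
\]
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) holds because $\cP_\Psi$ is a full subcategory of dualizable objects, closed under duals and tensor products.

For (2), apply \eqref{eq:cobar} with source $E\in\cP_\Psi$. Each cosimplicial term preserves filtered colimits. By flatness, all the spectra involved have a common upper bound. Each homotopy group of the totalization is therefore computed by a finite partial totalization, which commutes with filtered colimits.

For (3), $\rho$ preserves colimits because $\epsilon_*$ preserves compact objects, and it is conservative because $\Hom(A,\rho N)\simeq N$. The first formula holds for dualizable $M$ and extends by colimits. The second follows by adjunction.
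\end{proof}

Recall that $(A,\Psi)$ is an Adams Hopf algebroid if $\Psi$ is a filtered colimit of dualizable comodules. This is equivalent to the resolution property, namely that every comodule is a quotient of a sum of dualizable ones \cite{Hov04,Sch12}. It is inherited along affine morphisms and quasi-compact open immersions $f$, since for these the underived counit $f^*f_*N\to N$ is surjective.

\begin{lem}\label{lem:adams}
Suppose that $(A,\Psi)$ is an Adams Hopf algebroid.
\begin{enumerate}
\item Every perfect object lies in $\cP_\Psi$, so that $\cP_\Psi=\Perf(\fX)$.
\item The counit $\omega\iota M\to M$ is an equivalence for bounded above $M$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $E$ be perfect of Tor-amplitude $[a,b]$. If $a=b$, it is a suspension of a dualizable comodule. Otherwise, represent $E$ by a complex of comodules. Since $H_aE$ is finitely generated, there is a map from a dualizable comodule $P$ to the $a$-cycles which surjects onto $H_aE$. The cofiber of $\Sigma^aP\to E$ has Tor-amplitude in $[a+1,b]$, and (1) follows by induction.

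For (2), apply the conservative functor $\rho\epsilon_*\colon\cD_\Psi\to\Stable_\Psi$. By Lemma~\ref{lem:iota}(3), the counit becomes the canonical map $\iota\Psi\otimes\iota M\to\iota(\Psi\otimes M)$. Write $\Psi=\colim_i\Psi_i$ with $\Psi_i$ dualizable. By Lemma~\ref{lem:iota}(2), this map is the colimit of the equivalences $\Psi_i\otimes\iota M\simeq\iota(\Psi_i\otimes M)$.
\end{proof}

\subsection{Local duality contexts}

A local duality context on $\Stable_\Psi$ is a set $\cK$ of compact objects. The objects of the localizing ideal $\Loc^\otimes(\cK)$ are called torsion, and those receiving only null maps from torsion objects are called local. We use the following result.

\begin{thm}[{\cite[Thm.~3.3.5]{HPS97}, \cite[Thm.~2.21]{BHV18}}]\label{thm:abstract}
There is a natural cofiber sequence $\Gamma M\to M\to LM$, characterized by $\Gamma M$ being torsion and $LM$ being local. The functors $\Gamma$ and $L$ are smashing, $L$ preserves compact objects as a functor to local objects, and $\Lambda=\iHom(\Gamma A,-)$ satisfies
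\[
\iHom(\Gamma M,N)\simeq\iHom(M,\Lambda N).
\]
\end{thm}

Now let $I=(x_1,\dots,x_r)$ be an invariant ideal and $j\colon\fU\to\fX$ the complement of $V(I)$. Put $e_I=\fib(A\to j_*j^*A)\in\cD_\Psi$. By flat base change, $\epsilon_*e_I$ is the stable Koszul complex $\Kos(I)=\bigotimes_i\fib(A\to A[x_i^{-1}])$, and there are cofiber sequences
\[
e_I\otimes M\longrightarrow M\longrightarrow j_*j^*M.
\]
The first term is the derived local cohomology of $M$. It has $I$-power torsion homology, and it is bounded above if $M$ is.

\begin{defn}
A local duality context $\cK$ \emph{extends local cohomology along $I$} if, for every bounded above $M\in\cD_\Psi$, the object $\iota(e_I\otimes M)$ is torsion and $\iota j_*j^*M$ is local. In other words, $\Gamma\iota M\simeq\iota(e_I\otimes M)$ over $\iota M$.
\end{defn}

\begin{rem}
Compatibility with $\epsilon_*$ alone would not determine $\Gamma$. Take representations of a nontrivial finite $p$-group $G$ over $\mathbb{F}_p$, and let $I=0$. The context $\cK=\{\mathbb{F}_p[G]\}$ has $\epsilon_*\Gamma\simeq\epsilon_*$, but $\Gamma$ is not the identity.
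\end{rem}

Let $\cP_I\subseteq\cP_\Psi$ be the thick ideal of objects with support contained in $V(I)$. From now on, $\Gamma_I$, $L_I$, and $\Lambda^I$ denote the functors of the context $\cP_I$, and $\Stable_\Psi^{I-\mathrm{loc}}$ denotes its category of local objects. They depend only on $\sqrt I$. The torsion objects are the filtered colimits of objects of $\cP_I$.

\section{Local duality for comodules}\label{sec:duality}

We now prove Theorems~\ref{thm:A}, \ref{thm:B}, and \ref{thm:C}. Throughout, $I$ is a finitely generated invariant ideal.

\subsection{Admissible ideals}

\begin{defn}
The ideal $I$ is \emph{admissible} if the quotient map factors in $\cD_\Psi$ as $A\to Q\to A/I$ with $Q\in\cP_I$. We call $Q$ a \emph{witness} for $I$.
\end{defn}

\begin{prop}\label{prop:admissible}
The ideal $I$ is admissible in each of the following cases:
\begin{enumerate}
\item $A/I\in\cP_\Psi$, for instance if $I$ is generated by an invariant regular sequence.
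\item $I$ is a quotient of a dualizable comodule, for instance if $(A,\Psi)$ is an Adams Hopf algebroid.
\end{enumerate}
\end{prop}
\begin{proof}
In case (1), take $Q=A/I$; for invariant regular sequences, see \cite[Sec.~5.2]{BHV18}. In case (2), let $s\colon P\to A$ be a map with $P$ dualizable and image $I$. Let $Q$ be the exterior algebra on $P$, with differential given by contraction with $s$. This is a bounded complex of dualizable comodules, and it is exact wherever $s$ is surjective. Its degree zero term is $A$ and $H_0Q=A/I$, which gives the factorization.
\end{proof}

Fix a witness $Q$. Let $J=\fib(A\to Q)$, let $\gamma\colon A\to DJ$ be dual to $J\to A$, and set
\[
Q_n=\cofib(J^{\otimes n}\to A).
\]
Each $Q_n$ is an iterated extension of the objects $J^{\otimes i}\otimes Q$, so it lies in the thick ideal generated by $Q$.

Let $\cN_I\subseteq\cD_\Psi$ consist of the bounded objects whose homology is annihilated by a power of $I$. It contains $\cP_I$, since every $x_i$ acts nilpotently on a perfect complex supported on $V(I)$.

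\begin{lem}\label{lem:nil}
For every $N\in\cN_I$ there is an $n$ such that $\gamma^{\otimes n}\otimes N\colon N\to DJ^{\otimes n}\otimes N$ is null.
\end{lem}
\begin{proof}
Suppose first that $N$ is a comodule with $IN=0$. Then $N\to A/I\otimes N$ has a retraction, given by truncation to $H_0$. Since $J\to A\to A/I$ is null, so is $J\otimes N\to N$. Hence so is its adjoint $\gamma\otimes N$.

Next let $N'\to N\to N''$ be a cofiber sequence with $\gamma^{\otimes a}\otimes N''\simeq0$ and $\gamma^{\otimes b}\otimes N'\simeq0$. Then $\gamma^{\otimes a}\otimes N$ lifts to $DJ^{\otimes a}\otimes N'$, and therefore $\gamma^{\otimes(a+b)}\otimes N\simeq0$.

Finally, every object of $\cN_I$ is a finite extension of suspensions of comodules killed by $I$: use the Postnikov filtration, and filter each homology comodule by powers of $I$.
\end{proof}

\subsection{The duality theorem}

Together with Proposition~\ref{prop:admissible}, the next result proves Theorem~\ref{thm:A}.

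\begin{thm}\label{thm:main}
Some local duality context on $\Stable_\Psi$ extends local cohomology along $I$ if and only if $I$ is admissible. In this case, any such context has the same torsion objects as $\cP_I$, they form the localizing ideal generated by any witness $Q$, and the following hold.
\begin{enumerate}
\item There are natural equivalences $\iHom(\Gamma_IM,N)\simeq\iHom(M,\Lambda^IN)$ and
\[
\Gamma_IM\simeq\colim_nDQ_n\otimes M,\qquad\Lambda^IM\simeq\lim_nQ_n\otimes M.
\]
\item Let $\Phi\colon(A,\Psi)\to(B,\Sigma)$ be a morphism of flat Hopf algebroids, with base change functor $\Phi_*\colon\Stable_\Psi\to\Stable_\Sigma$ and right adjoint $\Phi^*$. Then $IB$ is admissible, and
\[
\Phi_*\Gamma_I\simeq\Gamma_{IB}\Phi_*,\qquad\Lambda^I\Phi^*\simeq\Phi^*\Lambda^{IB}.
\]
\item There is a natural equivalence $\epsilon_*\Gamma_IM\simeq\Kos(I)\otimes\epsilon_*M$.
\end{enumerate}
\end{thm}
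\begin{proof}
Suppose that $\cK$ extends local cohomology along $I$. If $E\in\cK$, then $\Hom(j^*E,j^*E)\simeq\Hom(E,\iota j_*j^*E)\simeq0$, so $E\in\cP_I$. Conversely, if $E\in\cP_I$, then $E\simeq\iota(e_I\otimes E)$ is $\cK$-torsion. Thus $\cK$ and $\cP_I$ have the same torsion objects. In particular, $\iota(A/I)\simeq\iota(e_I\otimes A/I)$ is a filtered colimit of objects of $\cP_I$. As $A$ is compact, the quotient map factors through one of them, so $I$ is admissible.

Now suppose that $I$ has a witness $Q$. In $\Stable_\Psi$, form the cofiber sequence
\begin{equation}\label{eq:telescope}
\colim_nDQ_n\longrightarrow A\longrightarrow C=\colim_nDJ^{\otimes n}.
\end{equation}
For $N\in\cN_I$, Lemma~\ref{lem:iota}(1) and Lemma~\ref{lem:nil} give
\begin{equation}\label{eq:vanishing}
C\otimes\iota N\simeq\colim_n\iota(DJ^{\otimes n}\otimes N)\simeq0.
\end{equation}
Taking $N=DE$ with $E\in\cP_I$ shows that $\Hom(E,C)\simeq0$, so $C$ is local. The first term of \eqref{eq:telescope} is torsion. Hence $\Gamma_IA\simeq\colim_nDQ_n$ and $L_IA\simeq C$. It follows that $\Gamma_IA\in\Loc^\otimes(Q)$, so $Q$ generates the torsion objects, and (1) follows from Theorem~\ref{thm:abstract}.

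We check that $\cP_I$ extends local cohomology. By \eqref{eq:vanishing}, $\iota N$ is torsion for $N\in\cN_I$. An $I$-power torsion comodule is the filtered union of its subcomodules annihilated by the powers of $I$. A bounded above complex $N$ is the colimit of its truncations $\tau_{\ge-m}N$. Two applications of Lemma~\ref{lem:iota}(2) thus show that $\iota N$ is torsion whenever $N$ is bounded above with $I$-power torsion homology. This applies to $N=e_I\otimes M$. On the other hand, $\iota j_*j^*M$ is local by adjunction, as $j^*$ kills $\cP_I$.

For (2), the maps $B\to\Phi_*Q\to B\otimes_AA/I\to B/IB$ exhibit $\Phi_*Q$ as a witness for $IB$. The functor $\Phi_*$ carries \eqref{eq:telescope} to the corresponding sequence for this witness. This gives the first equivalence, and the second follows by taking right adjoints.

For (3), apply (2) to the morphism $(A,\Psi)\to(A,A)$. For a discrete Hopf algebroid we have $\Stable_A=\cD(A)$ and $\iota$ is the identity, so $\Gamma_IA\simeq\Kos(I)$ by what we have just proved.
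\end{proof}

\subsection{The torsion and completion functors}

Let $K_n\in\cD(A)$ be the Koszul complex on $x_1^n,\dots,x_r^n$, so that $\colim_nDK_n\simeq\Kos(I)$. Recall that $I$ is \emph{weakly proregular} if the towers $(H_iK_n)_n$ are pro-zero for all $i>0$. This holds when $A$ is Noetherian or the sequence is regular. Since the $K_n$ are uniformly bounded, it says that $(K_n)\to(A/I^k)$ is an equivalence of pro-objects. In that case
\begin{equation}\label{eq:wpr}
\colim_k\Hom_A(A/I^k,N)\simeq\Kos(I)\otimes N\qquad\text{for all }N\in\cD(A).
\end{equation}

Let $I$ be admissible. By Lemma~\ref{lem:nil}, the map
\begin{equation}\label{eq:corep}
\colim_n\Hom(Q_n,N)\longrightarrow\Hom(A,N)
\end{equation}
is an equivalence for all $N\in\cN_I$. Hence there is an essentially unique map of pro-objects $(Q_n)\to(A/I^k)$ under $A$. After applying $\iota$ and Theorem~\ref{thm:main}(1), it induces the canonical maps
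\[
\alpha_M\colon\colim_k\iHom(A/I^k,M)\to\Gamma_IM,\qquad\beta_M\colon\Lambda^IM\to\lim_kA/I^k\otimes M.
\]
The following result contains Theorem~\ref{thm:B}.

\begin{thm}
If $I$ is admissible and weakly proregular, then $\alpha_M$ and $\beta_M$ are equivalences for all $M\in\Stable_\Psi$. Conversely, if $(A,\Psi)$ is an Adams Hopf algebroid and either $\alpha$ or $\beta$ is a natural equivalence, then $I$ is weakly proregular.
\end{thm}
\begin{proof}
Let $I$ be weakly proregular and $N\in\cN_I$. The complexes $\Psi^{\otimes m}\otimes\epsilon_*N$ are uniformly bounded and have $I$-power torsion homology. As in Lemma~\ref{lem:iota}(2), we may therefore commute the colimit with the totalization in \eqref{eq:cobar}. Using \eqref{eq:wpr}, we obtain
\begin{align*}
\colim_k\Hom(A/I^k,N)&\simeq\Tot\colim_k\Hom_A(A/I^k,\Psi^{\otimes\bullet}\otimes\epsilon_*N)\\
&\simeq\Tot(\Psi^{\otimes\bullet}\otimes\epsilon_*N)\simeq\Hom(A,N).
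\end{align*}
The towers $(Q_n)$ and $(A/I^k)$ lie in $\cN_I$, and by \eqref{eq:corep} they corepresent the same functor on it. So the map between them is a pro-equivalence. This property is preserved by $\iota$, whence $\alpha_M$ and $\beta_M$ are equivalences for all $M$.

For the converse, Lemma~\ref{lem:adams}(2) gives $\epsilon_*\iota(A/I^k)\simeq A/I^k$. By Lemma~\ref{lem:iota}(3), the maps $\alpha_{\rho N}$ and $\beta_{\rho N}$ are then the images under $\rho$ of the maps $\alpha_N$ and $\beta_N$ for the discrete Hopf algebroid. As $\rho$ is conservative, we may assume $\Psi=A$. In this case $(K_n)$ also satisfies \eqref{eq:corep}, so it is pro-equivalent to $(Q_n)$ under $A$.

If $\alpha$ is an equivalence, then $\Kos(I)\otimes N$ is concentrated in degree zero for every injective module $N$. That is, $\colim_n\Hom_A(H_iK_n,N)=0$ for $i>0$. Taking for $N$ an injective module containing a given $H_iK_n$ shows that the tower is pro-zero.

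If $\beta$ is an equivalence, apply it to the free module $F$ of countably infinite rank. We find $\lim_n(\tau_{\ge1}K_n\otimes F)\simeq0$. By the Milnor sequence, both $\lim$ and $\lim^1$ vanish on $(H_iK_n\otimes F)_n$ for $i>0$. Emmanouil \cite{Emm96} proved that a tower is Mittag-Leffler if $\lim^1$ vanishes on a countably infinite sum of copies of it. A Mittag-Leffler tower with zero limit is pro-zero.
\end{proof}

\subsection{Two ideals that are not admissible}

We turn to Theorem~\ref{thm:C}. Both examples are obtained by attaching a line to a $\Gm$-gerbe that has few twisted sheaves. Consider the Hopf algebroid $(\Q[x],\Q[x,t^{\pm1}])$ presenting $[\mathbb{A}^1/\Gm]$, whose comodules are the graded $\Q[x]$-modules.

\begin{lem}\label{lem:weight}
Let $\Phi\colon(A,\Psi)\to(\Q[x],\Q[x,t^{\pm1}])$ be a morphism with $I\cdot\Q[x]=(x)$. Let $\cC$ be a collection of perfect objects of $\cD_\Psi$ such that, for all $E\in\cC$, the derived fiber of $\Phi_*E$ at $x=0$ is concentrated in weight zero. Then no object of the localizing subcategory $\Loc(\cC)\subseteq\cD_\Psi$ has underlying complex $\Kos(I)$.
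\end{lem}
\begin{proof}
For $E\in\cC$, the minimal graded free resolution of $\Phi_*E$ has all its generators in weight zero, so its differential vanishes. Hence $\Phi_*$ carries $\Loc(\cC)$ into the localizing subcategory generated by the unit $\Q[x]$. This unit is compact with endomorphism spectrum $\Q$, so that subcategory consists of sums of suspensions of $\Q[x]$. But $\Kos(I)\otimes_A\Q[x]\simeq\Sigma^{-1}\Q[x^{\pm1}]/\Q[x]$ has nonzero $x$-torsion homology.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
\emph{An example of finite type.} Let $R=\Q[h]/(h^2)$, and let $G$ be the smooth affine $R$-group scheme with underlying scheme $\Ga^2\times\Gm$ and product
\[
(a,b,t)(a',b',t')=(a+a',\,b+b',\,tt'(1+hab')).
\]
Put $A=R[x]/(hx)$. Because $hx=0$, the rule $x\mapsto tx$ defines an action of $G$ on $\Spec A$. We obtain a flat Hopf algebroid with $\Psi=A[a,b,t^{\pm1}]$, and $I=(x)$ is invariant. Let $\Phi$ be the morphism given by $h=a=b=0$.

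If $P$ is a dualizable comodule, then $P/xP$ is a representation of $G$ on a finite free $R$-module. It splits into weight spaces for the central subgroup $\Gm$. If the summand of weight $w$ has rank $d$, its determinant is a character of $G$ restricting to $t^{dw}$ on $\Gm$. The commutator of $(1,0,1)$ and $(0,1,1)$ is $(0,0,1+h)$. Therefore $(1+h)^{dw}=1$, and so $dw=0$.

Lemma~\ref{lem:weight} thus applies to the collection $\cC$ of dualizable comodules. Since $\omega$ takes values in $\Loc(\cC)$, this proves the first claim.

\emph{An example for all perfect complexes.} Choose a surjection $T\to S^2$ from a profinite set to the $2$-sphere such that some point $o\in T$ is alone in its fiber. For example, cover a punctured sphere by compact sets shrinking to the puncture, cover these by profinite sets, and take the one-point compactification of the disjoint union.

Let $T_\bullet$ be the \v{C}ech nerve of $T\to S^2$, and write $C(-,-)$ for locally constant functions. By cohomological descent for proper surjections \cite[Exp.~V$^{\mathrm{bis}}$]{SGA4}, the complex $C(T_\bullet,\Z)$ computes $H^*(S^2,\Z)$. Choose a normalized $2$-cocycle $c$ representing a generator. Put
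\[
A=C(T,\Q)[x]/(\mathfrak{m}_ox),\qquad\Psi=C(T_1,\Q)[x,t^{\pm1}]/(\mathfrak{m}_{(o,o)}x),
\]
where $\mathfrak{m}_o$ and $\mathfrak{m}_{(o,o)}$ are the ideals of the indicated points. An arrow $(u,v,t)$ goes from $(v,x)$ to $(u,tx)$, and composition is
\[
(u,v,t)(v,v',t')=(u,v',2^{c(u,v,v')}tt').
\]
This is well defined since $c(o,o,o)=0$. The resulting Hopf algebroid is flat, because $\Psi\cong C(T_1,\Q)\otimes_{C(T,\Q)}A[t^{\pm1}]$ and $C(T,\Q)$ is absolutely flat. The ideal $I=(x)$ is invariant. Let $\Phi$ be evaluation at $o$.

Let $E$ be any perfect object. Since $A/I=C(T,\Q)$ is absolutely flat, the homology comodules of $E\otimes A/I$ are finitely generated projective over $A/I$, and their formation commutes with evaluation at $o$. Consider a summand of weight $w$ for the central $\Gm$. Its rank descends to a locally constant function on $S^2$, so it is a constant $d$.

The determinant of this summand is a free module, and its coaction is given by $\phi\,t^{dw}$ for some $\phi\in C(T_1,\Q^\times)$. Coassociativity says that
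\[
\phi(u,v)\phi(v,v')=\phi(u,v')\,2^{dw\,c(u,v,v')}.
\]
Taking $2$-adic valuations shows that $dw\,c$ is a coboundary, so $dw=0$. Lemma~\ref{lem:weight} now applies to the collection of all perfect objects.
\end{proof}

\section{Local objects and open substacks}\label{sec:open}

In this section we compare $\Stable_\fX^{I-\mathrm{loc}}$ with the stable category of the complement $\fU$ of $V(I)$. Note that $\fU$ is again presented by a flat Hopf algebroid, with object ring $\prod_iA[x_i^{-1}]$.

\subsection{Restriction to the complement}

The restriction functor $\Stable_\fX\to\Stable_\fU$ kills torsion objects, so it factors through $L_I$.

\begin{prop}\label{prop:ff}
If $I$ is admissible, then $\Stable_\fX^{I-\mathrm{loc}}\to\Stable_\fU$ is fully faithful. It is an equivalence if and only if the restrictions of objects of $\cP_\fX$ generate $\cP_\fU$ as a thick subcategory.
\end{prop}
\begin{proof}
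The objects $L_IE$ with $E\in\cP_\fX$ are compact generators of the source. The functor preserves colimits and sends them to the compact objects $j^*E$. By Theorem~\ref{thm:main}, we have $L_IE'\simeq\iota j_*j^*E'$ for $E'\in\cP_\fX$, and hence
\[
\Hom(L_IE,L_IE')\simeq\Hom(E,\iota j_*j^*E')\simeq\Hom(j^*E,j^*E').
\]
Both claims follow.
\end{proof}

Call a stack \emph{regular} if it has a presentation $(B,\Sigma)$ in which every finitely presented $B$-module is perfect. This holds for $BP_*$ and $E(n)_*$. A stack has \emph{finite cohomological dimension} if the cohomology of all quasi-coherent sheaves vanishes above a fixed degree. This property passes along affine morphisms and quasi-compact open immersions.

\begin{thm}\label{thm:extend}
Let $\fX$ be an Adams stack. Suppose that $V(I)$ is covered by finitely many quasi-compact open substacks $\fV_1,\dots,\fV_s$ of $\fX$, each of which is regular or has finite cohomological dimension. Then $\Stable_\fX^{I-\mathrm{loc}}\simeq\Stable_\fU$.
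\end{thm}
\begin{proof}
By Lemma~\ref{lem:adams}(1) and Proposition~\ref{prop:ff}, we must show that every perfect complex on $\fU$ lies in the thick subcategory generated by restrictions.

Assume first that $s=1$ and $\fV_1=\fX$. It suffices to consider a vector bundle $E$ on $\fU$. By the resolution property, every vector bundle on $\fU$ is a quotient of the restriction of a vector bundle on $\fX$. So for each $m$ there is an exact sequence of vector bundles
\[
0\to E'\to j^*P_{m-1}\to\dots\to j^*P_0\to E\to0.
\]
If $\fX$ has finite cohomological dimension, then $\Ext^m(E,E')=0$ once $m$ exceeds the cohomological dimension of $\fU$. Then $E$ is a retract of the complex formed by the $j^*P_i$.

If $\fX$ is regular, let $N$ be the kernel of the map of sheaves $P_0\to H_0(j_*E)$. As $j^*N$ is of finite type, there is a vector bundle $P$ on $\fX$ and a map $P\to N$ which is surjective over $\fU$. The cokernel of $P\to P_0$ is finitely presented, hence perfect, and it restricts to $E$.

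In both cases, Proposition~\ref{prop:ff} shows that the essential image of $\Perf(\fX)$ is a stable subcategory of $\Perf(\fU)$ which is dense up to retracts. It therefore contains $E\oplus\Sigma E$ for every $E\in\Perf(\fU)$; see \cite[Sec.~2]{Tho97}.

In general, let $\fU_i=\fU\cup\fV_1\cup\dots\cup\fV_i$, so that $\fU_s=\fX$. If $E$ is perfect on $\fU_{i-1}$, the restriction of $E\oplus\Sigma E$ to $\fU_{i-1}\cap\fV_i$ extends to $\fV_i$. By gluing, $E\oplus\Sigma E$ extends to $\fU_i$. Induction on $i$ finishes the proof.
\end{proof}

\subsection{A wild action on a surface}

We now show that Theorem~\ref{thm:extend} can fail when $V(I)$ contains a singular point with wild stabilizer. Let $k$ be a field of characteristic $p>0$ and let $\delta\in\{0,1\}$. Let $G\subset\Ga$ be defined by $a^p=\delta a$, so that $G$ is $\Z/p$ or $\alpha_p$. In both cases, the representations of $G$ over a $k$-algebra $R$ are the modules over $RG=R[u]/(u^p)$.

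Let $G$ act on $k[x,y]$ by $x\mapsto x$ and $y\mapsto y+ax$. The elements
\[
z=x^p\quad\text{and}\quad f=y^p-\delta x^{p-1}y
\]
are invariant, and $k[x,y]$ is free over $k[z,f]$ on the monomials $x^iy^j$ with $0\le i,j<p$. Let $S=k[z,g]$ with trivial action, viewed as a $k[z,f]$-algebra through $f=g^2-g$. Define
\[
B=S\otimes_{k[z,f]}\bigoplus_{n\equiv0\ (p)}k[x,y]_n,\qquad\Omega=S\otimes_{k[z,f]}\bigoplus_{n\equiv-1\ (p)}k[x,y]_n.
\]
Then $B$ is a $G$-algebra with $S$-basis $1,x^{p-1}y,\dots,xy^{p-1}$. The equivariant $B$-module $\Omega$ has $S$-basis $x^{p-1},x^{p-2}y,\dots,y^{p-1}$. We record four consequences.
\begin{enumerate}
\item[(a)] We have $\Omega=S\otimes_kW$ with $W=k[x,y]_{p-1}$. The map $w\mapsto w(1,a)$ identifies $W$ with the regular representation $\cO(G)$. Thus $\Omega$ is free of rank one over $SG$, and $N\otimes_kW$ is free over $kG$ for every representation $N$.
\item[(b)] Multiplication by $x$ is an equivariant embedding $\Omega\to B$ with cokernel $S/(z)$.
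\item[(c)] The module $\Omega[f^{-1}]$ is free of rank one over $B[f^{-1}]$, generated by $f/y$.
\item[(d)] Let $\fn_i=(z,g-i)\subset S$ for $i=0,1$. Then $\Omega/\fn_i\Omega=W$ is concentrated in a single degree, so $B$ acts on it through an equivariant homomorphism $B\to k$.
\end{enumerate}

Put $\fY=[\Spec B/G]$. It is an Adams stack, because $B\otimes\cO(G)$ is a dualizable comodule. Let $\fY_0=\{g\ne1\}$ and $\fY_1=\{g\ne0\}$. These cover $\fY$, and their intersection is $\fU=\{f\ne0\}$.

\begin{thm}\label{thm:wild}
There is a thick subcategory $\cT\subset\Perf(\fU)$ containing the restrictions of all perfect complexes on $\fY_0$ and on $\fY_1$, such that $K_0(\cT)\to K_0(\fU)$ is not surjective. Consequently:
\begin{enumerate}
\item For $I=(g)$, the functor $\Stable_{\fY_0}^{I-\mathrm{loc}}\to\Stable_\fU$ is not an equivalence.
\item The sequence $\bK(\fY_0\text{ on }V(g))\to\bK(\fY_0)\to\bK(\fU)$ is not a fiber sequence.
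\item The map $\bK(\fY)\to\bK(\fY_0)\times_{\bK(\fU)}\bK(\fY_1)$ is not an equivalence.
\end{enumerate}
\end{thm}

The proof uses an index modulo $p$. Let $R=S_{(z)}$, a discrete valuation ring with uniformizer $z$ and fraction field $F$. Let $\cE\subset\cD(RG)$ consist of the bounded complexes with finitely generated homology that become perfect over $FG$ after inverting $z$.

\begin{lem}\label{lem:index}
There is a homomorphism $\chi\colon K_0(\cE)\to\Z/p$ which vanishes on perfect complexes of $RG$-modules and sends a module of finite length to its length.
\end{lem}
\begin{proof}
Let $\cF\subset\cE$ consist of the perfect complexes, let $\cE_0\subset\cE$ consist of the complexes with homology of finite length, and put $\cF_0=\cF\cap\cE_0$. A map from $P\in\cF$ to an object of $\cE_0$ is killed by some $z^n$, so it factors through $P/z^n\in\cF_0$. By Verdier's criterion, $\cE_0/\cF_0\to\cE/\cF$ is fully faithful.

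It is also essentially surjective. Given $M\in\cE$, represent $M[z^{-1}]$ by a bounded complex of finite free modules over the local ring $FG$. After rescaling the bases, this complex is $P[z^{-1}]$ for some $P\in\cF$. Multiplying the equivalence $P[z^{-1}]\simeq M[z^{-1}]$ by a power of $z$ gives a map $P\to M$ with cofiber in $\cE_0$.

Hence the cokernels of $K_0(\cF)\to K_0(\cE)$ and $K_0(\cF_0)\to K_0(\cE_0)$ agree. It remains to see that the alternating sum of the lengths of the homology groups is divisible by $p$ on $\cF_0$. Represent $P\in\cF_0$ by a bounded complex of finite free modules and filter it by the subcomplexes $u^iP$. There are $p$ graded pieces, each isomorphic to $P/uP=P\otimes_{RG}R\in\cE_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wild}]
Since $f$ is a unit in $R$, there is an exact functor
\[
\Theta\colon\Perf(\fU)\longrightarrow\cD(RG),\qquad\Theta(E)=E\otimes_B\Omega\otimes_SR.
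\]
We claim that it takes values in $\cE$. By (a) and (b), the ring $B_F=B\otimes_SF$ is isomorphic to $F\otimes_kW$ as a representation. Any equivariant $B_F$-module $N$ is an $FG$-linear retract of the free $FG$-module $B_F\otimes_FN$, via the unit and the action. So $N$ is projective over $FG$. The claim follows for vector bundles, and then in general by Lemma~\ref{lem:adams}(1).

Let $\cT$ consist of those $E$ for which $\Theta(E)$ is perfect over $RG$. This is a thick subcategory, and $\chi\Theta$ vanishes on $K_0(\cT)$.

Let $E$ be a vector bundle on $\fY_i$, and consider $N=(E\otimes_B\Omega)_{\fn_i}$. It is a finite free module over $S_{\fn_i}$. By (d),
\[
N/\fn_iN\cong(E\otimes_Bk)\otimes_kW,
\]
which is free over $kG$ by (a). Lifting a basis gives a map to $N$ from a free $S_{\fn_i}G$-module of the same rank over $S_{\fn_i}$. It is surjective by Nakayama's lemma, hence bijective. Since $R$ is a localization of $S_{\fn_i}$, the module $\Theta(E|_\fU)$ is free over $RG$. By Lemma~\ref{lem:adams}(1), $\cT$ contains the restrictions of all perfect complexes on $\fY_i$.

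On the other hand, $\Omega$ defines a line bundle on $\fU$ by (c), and $\Theta(\Omega^{-1})=B\otimes_SR$. By (a) and (b), this module is an extension of $R/(z)$ by a free $RG$-module. Thus $\chi\Theta(\Omega^{-1})=1$, and the class of $\Omega^{-1}$ is not in the image of $K_0(\cT)$.

Statement (1) now follows from Proposition~\ref{prop:ff}. The sequence in (2) and the square in (3) come from diagrams of categories in which $\Perf(\fU)$ can be replaced by $\cT$. If the sequence were a cofiber sequence, or the square a pushout, then the universal property would give a section of $\bK(\cT)\to\bK(\fU)$. This map is not surjective on $\pi_0$, so both are impossible.
\end{proof}

\subsection{The localization theorem for Artin stacks}

It remains to transport this example to an arbitrary stack with a wild stabilizer.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Assume (1). Hall and Rydh \cite[Thm.~C and Sec.~2]{HR15} show that a Noetherian algebraic stack with affine stabilizers has finite cohomological dimension if its stabilizers in positive characteristic are linearly reductive. So every $\fY$, and every open substack of it, is an Adams stack of finite cohomological dimension. Theorem~\ref{thm:extend} gives (2) for all these stacks.

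On compact objects, (2) says that the quotient of $\Perf(\fY)$ by the complexes supported on $\fZ$ is $\Perf(\fU)$ up to retracts. Nonconnective $K$-theory turns this into the fiber sequence of (3). For a cover $\fY=\fY'\cup\fY''$, gluing identifies the perfect complexes on $\fY$ that vanish on $\fY'$ with those on $\fY''$ that vanish on $\fY'\cap\fY''$. Comparing the two fiber sequences gives (4).

Suppose now that (1) fails. Then there is a point $\xi\colon\Spec k\to\fX$, with $k$ algebraically closed of characteristic $p$, whose stabilizer $H$ is not linearly reductive. By Nagata's theorem \cite[IV, \S3, 3.6 and 3.7]{DG70}, either $H^0$ contains $\alpha_p$, or $p$ divides the order of $H/H^0$. In the second case, choose an element of $H(k)$ whose image in $H/H^0$ has order $p$. Its unipotent part is nontrivial and has $p$-power order. In either case, $H$ contains a subgroup $G$ isomorphic to $\alpha_p$ or $\Z/p$.

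The induced morphism $[\Spec k/G]\to\fX$ is affine. Indeed, its base change to an affine scheme $V\to\fX$ is the quotient of the affine scheme $\Spec k\times_\fX V$ by a free action of the finite group scheme $G$, and such a quotient is affine \cite[III, \S2, 6.1]{DG70}. Hence the Noetherian stacks $\fY$ and $\fY_0$ of Theorem~\ref{thm:wild} are affine over $\fX$. That theorem shows that (2), (3), and (4) all fail.
\end{proof}

\end{document}
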